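\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\obs}{\medskip\noindent{\bf Remark. }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nb}{\nabla}
\newcommand{\gp}{\dot\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the Weyl tensor along a complex null-geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of two theorems of Belgun on self-dual
complex 4-manifolds: the Weyl tensor is the projective curvature of the
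$\alpha$-cones of the ambitwistor space, and one rational null-geodesic
forces conformal flatness. The first is obtained by differentiating the
initial data of a Jacobi field twice. For the second, we view the Weyl
tensor as a section of a bundle of negative degree along a leaf of the
null-geodesic foliation, and expand it transversally. This argument works in
every dimension $n\ge3$, and uses neither deformations of the geodesic, nor
twistor spaces, nor Cartan connections.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In the twistor theory of Penrose \cite{pen}, \cite{ahs}, and in its extension
by LeBrun \cite{leb}, a complex conformal manifold $\M$ is studied through
its isotropic submanifolds. The null-geodesics form, at least locally, a
complex manifold $B$, the {\it ambitwistor space}, and one would like to read
the curvature of $\M$ from their behaviour.

For a self-dual 4-manifold, Belgun \cite{b1} gave a local and a global
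answer. Locally, the Weyl tensor $W^+$ is the projective curvature of a field
of cones on $B$, the {\it $\alpha$-cones} \cite[Theorem 1]{b1}. Globally,
$W^+$ vanishes as soon as one null-geodesic is a rational curve
\cite[Theorem 3]{b1}, and a conformal 3-manifold with such a geodesic is
conformally flat as well \cite[Theorem 7]{b1}. We reprove these statements
(Theorems \ref{t1} and \ref{t2}), without assuming self-duality. What we
offer as new is the proofs, not the statements.
\medskip

The global theorem has several known proofs. Ye \cite{ye} had treated
projective manifolds by Mori theory. In \cite{b1}, and in all dimensions in
\cite{b2}, one shows that the nearby null-geodesics are compact, computes
their normal bundle, and applies Kodaira's deformation theory; dimension 3
needs in addition a self-dual ambient 4-manifold. The shortest argument we
know is that of Biswas and McKay \cite[\S\S3--4]{bm}, which builds on
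\cite{hm} (see also \cite{mck}). It starts from the Cartan connection of the
conformal structure, develops the curve into the model quadric to show that
it is free, splits the tangent bundle along it, treats the covariant
derivatives of the Cartan curvature by induction, and concludes by the
maximality of a parabolic subalgebra. It also proves more than we do, since
it applies to any rational curve and to other geometries.

Our proof uses only Levi-Civita connections. For an isotropic vector $v$, the
map $X\mapsto W(v,X)v$ is an endomorphism of the {\it screen} $v^\perp/\C v$,
quadratic in $v$. The screen endomorphisms form a flat bundle along a
null-geodesic, so on a rational one this map is a matrix of holomorphic
quadratic differentials, hence zero. In the manifold of isotropic directions
the geodesic is a leaf of a foliation, so its conormal bundle is flat too,
and the same reason kills every transverse Taylor coefficient. Thus no second
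compact curve is needed, and the splitting of $T\M$ along the first is never
computed. In dimension 3 the Cotton-York tensor takes the place of $W$.

The idea of killing curvature by negativity on rational curves is that of
Hwang and Mok \cite{hm}, and vanishing to infinite order along a single curve
is used in \cite{bm}. The flat structure on the conormal bundle of a leaf is
Bott's \cite{bott}, and the screen is classical in relativity. Our proof of
the local theorem takes the point of view of {\it Jacobi curves} \cite{az}
(see \cite{hs} for null-geodesics), and replaces the three-parameter
variation of \cite{b1} by a linear computation.
\medskip

Section \ref{s2} fixes the notation and contains the linear algebra. The
$\alpha$-cones and their curvature are treated in Section \ref{s3}, and
rational null-geodesics in Section \ref{s4}, which is independent of Section
\ref{s3}. Section \ref{s5} illustrates both theorems on a plane wave.

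\section{Preliminaries}\label{s2}

All manifolds, bundles, sections and connections are holomorphic, and $\M$ is
connected, of dimension $n\ge3$.

\subsection{Conformal structures}\label{s21}
A {\it conformal structure} $c$ is given by local metrics (non-degenerate
symmetric $\C$-bilinear forms on $T\M$) that are proportional on overlaps. We
use the standard identities of Riemannian geometry \cite[Chapter 1]{besse},
which hold unchanged over $\C$. The Levi-Civita connections of two metrics of
$c$ satisfy, for some 1-form $\theta$,
\begin{equation}\label{change}
\nb'_XY-\nb_XY=\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp .
\end{equation}
The curvature $R(X,Y)=[\nb_X,\nb_Y]-\nb_{[X,Y]}$ decomposes as
\begin{equation}\label{dec}
\begin{split}
R(X,Y)Z=W(X,Y)Z&+h(Y,Z)X-h(X,Z)Y\\
&+g(Y,Z)h(X)-g(X,Z)h(Y),
\end{split}
\end{equation}
where $h$ is the normalized Ricci tensor. The {\it Weyl tensor} $W$ has the
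symmetries of $R$, is trace-free, and as a $(3,1)$-tensor depends only on
$c$. The {\it Cotton-York tensor}
$$C(X,Y,Z):=(\nb_Xh)(Y,Z)-(\nb_Yh)(X,Z)$$
has zero cyclic sum and zero traces, and depends only on $c$ if $n=3$. By the
classical Weyl--Schouten theorem, $(\M,c)$ is conformally flat iff $W=0$ (for
$n\ge4$), resp. $C=0$ (for $n=3$); see \cite{laf}. Its proof rests on the
Frobenius theorem and is the same in the holomorphic case.

If $n=4$, an orientation splits $\Lambda^2T\M=\Lambda^+\oplus\Lambda^-$ and
$W=W^+ +W^-$, where $W^\pm$ is a trace-free symmetric form on $\Lambda^\pm$.
The manifold is {\it self-dual} if $W^-=0$. An isotropic 2-plane $F$ is an
{\it $\alpha$-plane} if $\Lambda^2F\subset\Lambda^+$, and a {\it
$\beta$-plane} if $\Lambda^2F\subset\Lambda^-$. Every isotropic line of
$\Lambda^\pm$ arises in this way, and every isotropic direction of $T\M$ lies
in exactly one plane of each kind.

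\subsection{Null-geodesics and the screen bundle}\label{s22}
Let $\bP\subset\PP(T\M)$ be the manifold of isotropic directions. Its fibers
over $\M$ are smooth quadrics of dimension $n-2\ge1$, so $\bP$ is connected.
Let $\ell$ be its tautological line bundle.

\begin{defi}
The {\em screen bundle} is the vector bundle $S:=\ell^\perp/\ell$, of rank
$n-2$, over $\bP$.
\end{defi}

By (\ref{change}), the unparameterized geodesics with isotropic tangent, or
{\it null-geodesics}, do not depend on the local metric. One passes through
each isotropic direction, and their lifts $t\mapsto\C\gp(t)$ are the leaves
of a regular foliation of $\bP$ by curves \cite{leb}. The projection to $\M$
identifies the tangent bundle of a leaf with the restriction of $\ell$. Along
a null-geodesic, the Levi-Civita connection of a local metric preserves
$\ell$ and $\ell^\perp$, so it induces connections on $\ell$ and on $S$.

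\subsection{Curvature in isotropic directions}\label{s23}

\begin{lem}\label{quad}
On a complex vector space with a metric, a trace-free symmetric bilinear form
$b$ such that $b(v,v)=0$ for all isotropic $v$ is zero.
\end{lem}
\begin{proof}
In an orthonormal basis, the vectors $v=e_j\pm ie_k$, $j\neq k$, give
$b_{jj}=b_{kk}$ and $b_{jk}=0$. So $b$ is a trace-free multiple of the
metric.
\end{proof}

\begin{prop}\label{detect}
Let $x\in\M$. Let $v$ range over the isotropic vectors of $T_x\M$, and $X$
over $v^\perp$.

(i) If $W(v,X)v\in\C v$ for all $v,X$, then $W_x=0$.

(ii) If $n=3$ and $C(v,X,v)=0$ for all $v,X$, then $C_x=0$.
\end{prop}
\begin{proof}
(i) Let $e$ be a unit vector. The symmetric form $g(W(\cdot,e)\,\cdot,e)$ on
$e^\perp$ is trace-free, because $W$ is, and it vanishes on isotropic vectors
by hypothesis. By Lemma \ref{quad} it is zero. Thus $g(W(Y,e)Y,e)=0$ for all
$Y$ and all non-isotropic $e$, hence for all $e$. A curvature tensor with
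this property is zero, by polarization.

(ii) Choose a vector product on $T_x\M$ and write $C(X,Y,Z)=b(X\times Y,Z)$.
The form $b$ is trace-free because $C$ has zero cyclic sum, and symmetric
because $C$ has zero traces. Given an isotropic $v\ne0$, complete it to a
basis $v,X$ of $v^\perp$. Then $v\times X$ is non-zero and orthogonal to
$v^\perp$, so it is a non-zero multiple of $v$. Hence $b(v,v)=0$, and Lemma
\ref{quad} applies.
\end{proof}

\section{The $\alpha$-cones and their projective curvature}\label{s3}

In this Section $\M$ is an oriented conformal 4-manifold, and $x$ is a point
of a null-geodesic $\gamma$. We fix a metric around $x$ and an affine
parameter $t$ with $\gamma(0)=x$. We denote by $F^\alpha$ the $\alpha$-plane
containing $\gp$.

\subsection{The cone as a curve of Jacobi fields}\label{s31}
Let $V$ be the space of Jacobi fields orthogonal to $\gamma$, modulo those
tangent to $\gamma$. It depends only on $c$: it is the canonical hyperplane
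in the tangent space at $\gamma$ of the (local) ambitwistor space $B$
\cite{leb}.

\begin{defi}[\cite{b1}]
Let $\sigma_t\subset V$ be the line represented by the Jacobi fields $J$ with
$J(t)=0$ and $\dot J(t)\in F^\alpha$. The {\em $\alpha$-cone} of $\gamma$ is
the union of these lines. We denote by $\Sigma$ the curve $t\mapsto\sigma_t$
in $\PP(V)$, and put $\sigma:=\sigma_0$.
\end{defi}

Trivialize the screen along $\gamma$ by parallel transport, and call its
fiber $S$. The line $S^\alpha:=F^\alpha/T\gamma$ is one of the two isotropic
lines of $S$, so it does not depend on $t$. Fix $e\ne0$ in $S^\alpha$.

For a Jacobi field $J$, the function $g(J,\gp)$ is affine, and the tangent
Jacobi fields are the $(a+bt)\gp$. Therefore
$$\ep_t:V\longrightarrow S\oplus S,\qquad
[J]\longmapsto\big(J(t),\dot J(t)\big)\bmod\gp,$$
is an isomorphism. The Jacobi equation $\ddot J=R(\gp,J)\gp$ becomes
\begin{equation}\label{jac}
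\frac{d\ep_t}{dt}=\begin{pmatrix}0&1\\A_t&0\end{pmatrix}\ep_t,
\qquad A_tX:=R(\gp,X)\gp\bmod\gp ,
\end{equation}
and $\sigma_t$ is spanned by $j(t):=\ep_t^{-1}(0,e)$.

\begin{lem}\label{der}
We have $\ep_t\,j'(t)=(-e,0)$ and $\ep_t\,j''(t)=(0,A_te)$.
\end{lem}
\begin{proof}
If $k(t)$ is a curve in $V$ and $\ep_tk=(p,q)$, then (\ref{jac}) gives
$\ep_tk'=(p'-q,\;q'-A_tp)$. Apply this to $k=j$, then to $k=j'$.
\end{proof}

\subsection{The projective curvature}\label{s32}
By Lemma \ref{der}, $\Sigma$ is immersed. With $E$ the span of $j(0)$ and
$j'(0)$, its tangent and normal spaces at $\sigma$ are
$$T_\sigma\Sigma=\Hom(\sigma,E/\sigma),\qquad
N_\sigma\Sigma=\Hom(\sigma,V/E).$$
Its {\it projective curvature} $K:T_\sigma\Sigma\otimes T_\sigma\Sigma\to
N_\sigma\Sigma$ is its acceleration modulo $T_\sigma\Sigma$, computed in any
affine chart of $\PP(V)$. That is,
\begin{equation}\label{K}
K(\partial_t,\partial_t):\ j(0)\longmapsto j''(0)\bmod E .
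\end{equation}
Indeed, this is clear if $j$ lies in an affine hyperplane, and rescaling $j$
by a function multiplies $j(0)$ and $j''(0)\bmod E$ by the same factor.

Let $H\subset V$ be represented by the Jacobi fields with $J(0)\in F^\alpha$.
Through $\ep_0$ we have
$$\sigma=0\oplus S^\alpha\ \subset\ E=S^\alpha\oplus S^\alpha\ \subset\
H=S^\alpha\oplus S .$$
This makes the two identifications of \cite[\S4]{b1} explicit. The first,
$\tau:T_\sigma\Sigma\to T_x\gamma$, is such that $\tau^{-1}(Y)$ sends a
Jacobi field $J$ vanishing at $x$ to the one with initial data $(\nb_YJ,0)$.
The second is read on the second summand:
$$\rho:\Hom(\sigma,H/E)\longrightarrow\Hom(S^\alpha,S/S^\alpha)
=\Hom(F^\alpha_x/T_x\gamma,\ \gp_x^\perp/F^\alpha_x).$$
A change of metric and of affine parameter multiplies $\dot J(0)\bmod\gp$ by
a constant and adds to it a multiple of $J(0)$, by (\ref{change}). This
affects neither $\tau$ nor $\rho$.

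\begin{thrm}\label{t1}
The projective curvature $K$ of the $\alpha$-cone at $\sigma$ takes its
values in $\Hom(\sigma,H/E)$. Under the identifications $\tau$ and $\rho$,
$$K(Y,Y)(X)=W^+(Y,X)Y\bmod F^\alpha_x,\qquad
Y\in T_x\gamma,\ X\in F^\alpha_x .$$
\end{thrm}
\begin{proof}
By Lemma \ref{der}, $\tau(\partial_t)=-\gp$ and $j''(0)=(0,A_0e)\in H$. As
$K$ is quadratic, (\ref{K}) gives
$$K(Y,Y)(X)=R(Y,X)Y\bmod F^\alpha_x .$$
Since $g(Y,Y)=g(X,Y)=0$, formula (\ref{dec}) shows that $R(Y,X)Y-W(Y,X)Y$ is
a combination of $X$ and $Y$, so it lies in $F^\alpha_x$. Finally
$W^-(Y,X)=0$, because $Y\wedge X\in\Lambda^+$.
\end{proof}

\begin{corr}
The projective curvatures of the $\alpha$-cones determine $W^+$. In
particular, they all vanish iff $W^+=0$.
\end{corr}
\begin{proof}
They determine the numbers $g(W^+(Y,X)Y,X)$ for $X,Y$ spanning an
$\alpha$-plane, that is, the values of the trace-free form $W^+$ on the
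isotropic vectors of $\Lambda^+$. Apply Lemma \ref{quad}.
\end{proof}

\section{Rational null-geodesics and conformal flatness}\label{s4}

We return to an arbitrary dimension $n\ge3$. A {\it rational null-geodesic}
is an immersion $\CP\to\M$ that is locally a null-geodesic. It may have
self-intersections.

\subsection{Flat bundles along a leaf}\label{s41}
A holomorphic connection on a curve is flat. On a simply-connected curve it
therefore trivializes the bundle.

\begin{lem}\label{screen}
Along a simply-connected leaf of the null-geodesic foliation, the bundles
$\End S$ and $S\otimes S\otimes\ell^{-1}$ are trivial.
\end{lem}
\begin{proof}
For sections $v$ of $\ell$ and $X$ of $\ell^\perp$ along the leaf,
(\ref{change}) gives
$$\nb'_vv-\nb_vv=2\theta(v)v,\qquad
\nb'_vX-\nb_vX=\theta(v)X\bmod\ell .$$
So a change of metric adds the scalar form $2\theta$ to the connection of
$\ell$, and $\theta$ to that of $S$. These terms cancel on $S^*\otimes S$ and
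on $S\otimes S\otimes\ell^{-1}$, whose local connections therefore glue.
\end{proof}

\begin{lem}\label{leaf}
Let $\Gamma$ be a compact, simply-connected leaf of a regular foliation of a
connected complex manifold, and let $\cE$ be a vector bundle on this
manifold. If $\cE|_\Gamma$ has no non-zero section, then $\cE$ has none.
\end{lem}
\begin{proof}
Being compact, $\Gamma$ is an embedded submanifold. Cover it by charts
$(t,y)$ in which the foliation is given by $y=\mathrm{const}$ and $\Gamma$ by
$y=0$. On an overlap, the new coordinates $\tilde y$ are locally functions of
$y$ alone, so along $\Gamma$ the frames $d\tilde y$ and $dy$ differ by a
locally constant matrix. The conormal bundle $N^*$ of $\Gamma$ is thus flat,
hence trivial.

Suppose that $s$ is a non-zero section of $\cE$, and let $\cI$ be the ideal
sheaf of $\Gamma$. By the identity theorem, there is a largest $m\ge0$ such
that $s$ is a section of $\cI^m\cE$. Its terms of degree $m$ in $y$ form a
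non-zero section of
$$\cI^m\cE/\cI^{m+1}\cE=\Sym^mN^*\otimes\cE|_\Gamma .$$
This bundle is a direct sum of copies of $\cE|_\Gamma$, a contradiction.
\end{proof}

\subsection{Vanishing of the curvature}\label{s42}

\begin{thrm}\label{t2}
A connected complex conformal manifold of dimension $n\ge3$ that contains a
rational null-geodesic is conformally flat.
\end{thrm}
\begin{proof}
The lift of the geodesic to $\bP$ is a local biholomorphism from $\CP$ to a
leaf $\Gamma$. By compactness it is a covering, so $\Gamma\simeq\CP$ by the
Riemann--Hurwitz formula, and $\ell|_\Gamma\simeq T\Gamma\simeq\cO(2)$.

Suppose $n\ge4$. For $v\in\ell$ and $X\in\ell^\perp$, the vector $W(v,X)v$ is
orthogonal to $v$, quadratic in $v$, and zero if $X\in\ell$. As $W$ is
conformally invariant, its class modulo $\ell$ defines a section, over all of
$\bP$, of
$$\cE:=\ell^{-2}\otimes\End S .$$
By Lemma \ref{screen}, $\cE|_\Gamma$ is a direct sum of copies of $\cO(-4)$,
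and has no non-zero section. By Lemma \ref{leaf}, our section vanishes on
$\bP$. By Proposition \ref{detect}(i), $W=0$.

Suppose $n=3$. In the same way, $C(v,X,v)$ defines a section over $\bP$ of
the line bundle $\ell^{-2}\otimes S^*$. By Lemma \ref{screen}, $S|_\Gamma$
has degree 1, so this line bundle has degree $-5$ on $\Gamma$. The section
vanishes by Lemma \ref{leaf}, and $C=0$ by Proposition \ref{detect}(ii).
\end{proof}

\obs The cases $n=4$ and $n=3$ contain Theorems 3 and 7 of \cite{b1}, and the
full statement is Theorem 4 of \cite{b2}. We have not assumed that $\M$ is
compact or oriented, nor that its twistor or ambitwistor space exists
globally.

\section{An example}\label{s5}

Consider on $\C^4$ the plane wave metric
$$g=2\,dz_1dz_2+2\,dz_3dz_4+z_3^2\,dz_1^2 .$$
Its curvature is a non-zero constant multiple of $(dz_1\wedge dz_3)^{\otimes
2}$, and its Ricci tensor is zero. Orient $\C^4$ so that
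$\partial_2,\partial_4$ span an $\alpha$-plane. Then $g$ is self-dual and
$W^+\ne0$.

Along the null-geodesic $\gamma(t)=(t,0,0,0)$, the screen has the parallel
frame $\partial_3,\partial_4$, and $S^\alpha=\C\partial_3$. The Jacobi
equation for $\xi\partial_3+\eta\partial_4$ is $\ddot\xi=0$, $\ddot\eta=\xi$.
So $j(s)$ is the solution $\xi=t-s$, $\eta=(t-s)^3/6$, and
$$\ep_0\,j(s)=\left(-s,\ -\frac{s^3}{6},\ 1,\ \frac{s^2}{2}\right).$$
The $\alpha$-cone thus lies over a twisted cubic. Its curvature is given by
$\ep_0\,j''(0)=(0,0,0,1)$, that is, $K(\gp,\gp)(\partial_3)=\partial_4$, as
Theorem \ref{t1} predicts.

The $z_2$-lines are also null-geodesics, and the translations in $z_2$ are
isometries. Dividing by a lattice of these translations gives a self-dual
manifold that is not conformally flat and is covered by compact
null-geodesics of genus 1. So ``rational'' cannot be weakened to ``compact''
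in Theorem \ref{t2}.

\begin{thebibliography}{99}

\bibitem{az} A. Agrachev, I. Zelenko, {\it Geometry of Jacobi curves I},
J. Dynam. Control Systems {\bf 8} (2002), 93--140.

\bibitem{ahs} M. F. Atiyah, N. J. Hitchin, I. M. Singer, {\it Self-duality in
four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A {\bf 362}
(1978), 425--461.

\bibitem{b1} F. A. Belgun, {\it On the Weyl tensor of a self-dual complex
4-manifold}, arXiv:math/0002029. Numbers refer to the text dated February 9,
1999.

\bibitem{b2} F. A. Belgun, {\it Null-geodesics in complex conformal manifolds
and the LeBrun correspondence}, arXiv:math/0002225.

\bibitem{besse} A. L. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem{bm} I. Biswas, B. McKay, {\it Holomorphic Cartan geometries and
rational curves}, arXiv:1005.1472.

\bibitem{bott} R. Bott, {\it Lectures on characteristic classes and
foliations}, Lecture Notes in Math. {\bf 279}, Springer, 1972, 1--94.

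\bibitem{hs} J. Holland, G. Sparling, {\it Sachs equations and plane waves
VI: Penrose limits}, arXiv:2604.17524.

\bibitem{hm} J.-M. Hwang, N. Mok, {\it Uniruled projective manifolds with
irreducible reductive $G$-structures}, J. Reine Angew. Math. {\bf 490}
(1997), 55--64.

\bibitem{laf} J. Lafontaine, {\it Conformal geometry from the Riemannian
viewpoint}, in: Conformal geometry (R. S. Kulkarni, U. Pinkall, eds.),
Vieweg, 1988, 65--92.

\bibitem{leb} C. LeBrun, {\it Spaces of complex null geodesics in
complex-Riemannian geometry}, Trans. Amer. Math. Soc. {\bf 278} (1983),
209--231.

\bibitem{mck} B. McKay, {\it Complete complex parabolic geometries},
arXiv:math/0409559.

\bibitem{pen} R. Penrose, {\it Nonlinear gravitons and curved twistor
theory}, Gen. Relativity Gravitation {\bf 7} (1976), 31--52.

\bibitem{ye} Y.-G. Ye, {\it Extremal rays and null geodesics on a complex
conformal manifold}, arXiv:alg-geom/9206004.

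\end{thebibliography}

\end{document}
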